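\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sign}{sign}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Pe}{(\mathbf{P}_{\alpha,\eps})}
\newcommand{\Pz}{(\mathbf{P}_{0})}
\newcommand{\hth}{\widehat\theta}
\newcommand{\hp}{\widehat p}
\newcommand{\he}{\widehat e}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{\bf Sharp interface limit of the Caginalp phase field system with hyperbolic heat conduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Caginalp phase field system in two and three dimensions, with a heat flux of Green--Naghdi or Cattaneo--Maxwell type. The double well potential may be smooth, logarithmic or of obstacle type. We prove that, as the interface thickness $\eps$ tends to $0$, the solutions of the hyperbolic models converge to the solution of a hyperbolic Stefan problem. In this problem the temperature jumps across the front, and the Gibbs--Thomson law holds for the arithmetic mean of its two traces. For well-prepared data and an initially subsonic front, we obtain an error estimate on the whole interval of smooth existence. We also show that the limit problem is locally uniquely solvable. Finally, if the flux contains a Fourier term with a vanishing coefficient $\alpha$, as in the type III theory, we prove that a moving front of this problem is recovered in the limit if and only if $\alpha/\eps\to0$.
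\end{abstract}

\section{Introduction}

We investigate the limit as $\eps\searrow0$ of the phase field problem
\begin{gather}
\theta_t-\alpha\Delta\theta-\beta\Delta w+u_t=f,\qquad w_t+\kappa w=\theta\quad\text{in }Q:=\Omega\times(0,T)\label{1}\\
\eps u_t-\eps\Delta u+\eps^{-1}\bigl(\gamma(u)+g(u)\bigr)\ni\theta\quad\text{in }Q\label{2}\\
\partial_nw=\partial_nu=0\quad\text{on }\partial\Omega\times(0,T)\label{3}\\
w(0)=w_0,\quad\theta(0)=\theta_0,\quad u(0)=u_0\quad\text{in }\Omega.\label{4}
\end{gather}
Here $\Omega\subset\R^N$, $N\in\{2,3\}$, is a bounded smooth domain, $\beta>0$ and $\alpha,\kappa\ge0$. The unknowns are the relative temperature $\theta$, the thermal displacement $w$ and the order parameter $u$. The maximal monotone graph $\gamma=\partial\phi$ and the Lipschitz function $g=G'$ come from a potential $W=\phi+G$ with wells at $\pm1$.

The system derives from the free energy
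\[
\int_\Omega\Bigl(-\frac12\theta^2-\theta u+\frac1\eps W(u)+\frac\eps2|\nabla u|^2\Bigr),
\]
which is scaled so that the transition layers have thickness of order $\eps$ and surface tension of order one. Equation \eqref{1} is the balance of the enthalpy $\theta+u$ with the heat flux
\[
\mathbf q=-\alpha\nabla\theta-\beta\nabla w .
\]
For $\kappa=0$ this is the law of Green and Naghdi \cite{GN}, of type III if $\alpha>0$ and of type II if $\alpha=0$. For $\alpha=0<\kappa$ it is the Cattaneo--Maxwell law $\mathbf q_t+\kappa\mathbf q=-\beta\nabla\theta$. Whenever $\alpha=0$, heat travels in waves of speed $\sqrt\beta$.

For fixed $\eps$ these systems have been widely studied. Canevari and Colli proved well-posedness and regularity for the type III model with an arbitrary graph $\gamma$, and they analysed the limits $\beta\searrow0$ in \cite{CC1} and $\alpha\searrow0$ in \cite{CC2}. For the hyperbolic models we refer to Colli, Gilardi and Grasselli \cite{CGG} and to Miranville and Quintanilla \cite{MQ}.

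A phase field system, however, is meant to describe a moving front, and these results do not tell which front is described. For the Fourier law the answer is known. The Stefan problem with surface tension and kinetic undercooling was obtained formally by Caginalp \cite{Cag}, and the limit was justified by Caginalp and Chen \cite{CaCh} for smooth fronts; Soner \cite{Soner} proved a global result for a variant of the model. For hyperbolic laws we know of no such theorem, and several different interface conditions have been proposed. Solomon, Alexiades, Wilson and Drake \cite{SAWD} keep the temperature continuous. Showalter and Walkington \cite{SW} introduce a delay in the energy as well as in the flux. Greenberg \cite{Gr} reads the flux law as a conservation law, so that the temperature jumps; local solvability of this model in three dimensions is due to Li \cite{Li}.

We prove that for $\alpha=0$ the system \eqref{1}--\eqref{4} selects the conditions
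\begin{equation}\label{laws}
[\mathbf q\cdot n]=V\bigl([\theta]+2\bigr),\qquad[\theta]=\frac{2V^2}{\beta-V^2},\qquad\frac{\theta^++\theta^-}2=-\sigma(V+K),
\end{equation}
where $V$ is the normal velocity of the front, $K$ is the sum of its principal curvatures, and the brackets denote jumps. The first two are jump relations of Greenberg's kind. The third is a Gibbs--Thomson law, in which the arithmetic mean appears whatever the shape of $W$. It is the thermal counterpart of the mean stress in the driving traction on an elastic phase boundary \cite{AK}; for formal phase field asymptotics in that setting see \cite{FG}.

The convergence holds, with a rate, as long as the limit problem has a smooth solution, provided that $V^2<\beta$ initially. We construct such solutions, for a short time, from all compatible data. For the type III law we show that \eqref{laws} is recovered exactly when $\alpha=o(\eps)$. Hence the limit $\alpha\searrow0$ of \cite{CC2} does not commute with the sharp interface limit. A comparable sensitivity to the ratio of two small parameters is familiar from the viscosity--capillarity theory of undercompressive shocks \cite{LF}.

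For the interfacial energy we use the relative entropy of Fischer, Laux and Simon \cite{FLS}. The difficulty lies in the coupling. The front is driven by the values of $\theta$ in a layer of thickness $\eps$, whereas the energy controls $\theta$ only in $L^2(\Omega)$, and $\theta$ varies by order one across that very layer. We compare $(\theta,\nabla w)$ with a state that depends on $u$ itself, and we measure the difference by the wave energy in a frame that moves with the front. The uncontrolled terms then cancel exactly. This is related to the use of shifts in the $L^2$ theory of shocks \cite{LV}, with $u$ playing the role of the shift. One remainder is still too large for the Gronwall lemma. We show that it contains only normal components of conserved currents, and we integrate it by parts against a regularized height of the layer. The idea of regularizing a height at a scale given by the error itself comes from Fischer and Hensel \cite{FH}.

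Section~\ref{s2} formulates the two problems and states their well-posedness. The results on the limit $\eps\searrow0$ are stated in Section~\ref{s3}. After the preliminaries of Section~\ref{s4}, we prove the error estimate in Sections~\ref{s5} and~\ref{s6}, and the necessity of $\alpha=o(\eps)$ in Section~\ref{s7}. Section~\ref{s8} deals with the solvability of the limit problem.

\section{The two problems and their well-posedness}\label{s2}

The substitution $(x,t,w)\mapsto(\sqrt\beta x,\beta t,\beta w)$ reduces the system to the case $\beta=1$, with $(\eps,W,\kappa,f)$ replaced by $(\beta\eps,\beta W,\kappa/\beta,f/\beta)$. Throughout the paper we therefore assume
\begin{gather}
\beta=1,\quad\kappa\ge0,\quad0\le\alpha\le1,\quad0<\eps\le1,\quad f\in C^\infty(\overline Q)\label{h1}\\
\phi:\R\to[0,+\infty]\text{ is convex and lower semicontinuous},\quad g=G'\text{ is Lipschitz}\label{h2}\\
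W(\pm1)=0,\qquad W(r)\ge c_0(|r|-1)^2\ \text{ for all }r\in\R\text{ and some }c_0>0\label{h3}\\
w_0,u_0\in H^1(\Omega),\quad\theta_0\in L^2(\Omega),\quad W(u_0)\in L^1(\Omega)\label{h4}\\
\text{if }\alpha>0:\quad\theta_0\in H^1(\Omega),\quad w_0\in H^2(\Omega),\quad\partial_nw_0=0\text{ on }\partial\Omega.\label{h5}
\end{gather}
This covers the quartic potential, the double obstacle potential $I_{[-1,1]}(r)+1-r^2$, and the logarithmic potential once its wells are normalized.

\step{Problem $\Pe$.} Find $(w,\theta,u,\xi)$ with
\begin{gather*}
w\in C^0([0,T];H^1(\Omega)),\qquad\theta\in C^0([0,T];L^2(\Omega)),\qquad\xi\in L^2(Q)\\
u\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega))\\
w\in H^2(0,T;L^2(\Omega))\cap H^1(0,T;H^2(\Omega))\quad\text{if }\alpha>0
\end{gather*}
that satisfies \eqref{1}--\eqref{4}, where $\xi\in\gamma(u)$ is the selection in \eqref{2}. If $\alpha=0$, the equation and the boundary condition for $w$ are meant in the variational sense.

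\medskip
This problem has a unique solution; see \cite{CC1,CC2,CGG} for $\kappa=0$. The following argument covers every $\kappa$. Given $\theta\in L^2(Q)$, solve \eqref{2} by the theory of subdifferential flows \cite{Brezis}, and then solve the linear equation \eqref{1} with source $f-u_t\in L^2(Q)$. Test the differences of the two equations by the differences of $u$ and of $\theta+u$, respectively. This shows that the resulting map is a contraction in $L^2(\Omega\times(0,t))$ for a small $t$ independent of the data.

We turn to the limit problem. A \emph{smooth motion} is a smooth family of compact hypersurfaces without boundary $\Gamma(t)\subset\Omega$, $0\le t\le T$, separating $\Omega$ into two open phases $\Omega^\pm(t)$. The corresponding space-time sets are $\Sigma$ and $Q^\pm$, and $\chi:=\pm1$ in $Q^\pm$. The unit normal $n$ points into $\Omega^+(t)$, $V$ is the velocity in the direction $n$, and $K:=\Div_\Gamma n$. For a function with traces $\varphi^\pm$ on $\Sigma$ we write $[\varphi]=\varphi^+-\varphi^-$ and $\{\varphi\}=(\varphi^++\varphi^-)/2$. Finally,
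\[
\sigma:=\frac12\int_{-1}^1\sqrt{2W(r)}\,dr .
\]

\step{Problem $\Pz$.} Find a smooth motion and a function $w_*$, with prescribed values of $\Gamma(0)$, $w_*(0)$ and $\theta_*(0)$, where $\theta_*:=\partial_tw_*+\kappa w_*$, such that
\begin{gather}
w_*\in C^0(\overline Q),\quad w_*|_{Q^\pm}\in C^\infty(\overline{Q^\pm}),\quad\partial_nw_*=0\text{ on }\partial\Omega\times[0,T]\label{reg}\\
V\bigl([\theta_*]+2\bigr)+[\partial_nw_*]=0\quad\text{on }\Sigma\label{RH}\\
R_1:=\partial_t\theta_*-\Delta w_*-f=0\quad\text{in }Q^\pm\label{bulk}\\
R_2:=\sigma(V+K)+\{\theta_*\}=0\quad\text{on }\Sigma.\label{GT}
\end{gather}

Conditions \eqref{RH} and \eqref{bulk} say that $\partial_t(\theta_*+\chi)-\Delta w_*=f$ in the sense of distributions. The continuity of $w_*$ gives $[\theta_*]=-V[\partial_nw_*]$ and $[\nabla w_*]=[\partial_nw_*]n$. Hence \eqref{RH} forces $V\neq\pm1$ and
\begin{equation}\label{jumps}
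[\theta_*]=\frac{2V^2}{1-V^2},\qquad[\nabla w_*]=-\frac{2V}{1-V^2}\,n .
\end{equation}
A solution is \emph{subsonic} if $|V|<1$ on $\Sigma$. Since $V$ cannot take the values $\pm1$, this is a condition on the initial data only. It is equivalent to $[\theta_*(0)]\ge0$.

We call \emph{configuration} a smooth motion with $|V|<1$ together with a function satisfying \eqref{reg}--\eqref{RH}. Initial data are \emph{compatible} if they are attained by a configuration, defined on some time interval, whose residuals $R_1,R_2$ vanish to infinite order at $t=0$. Clearly this is necessary for the existence of a smooth subsonic solution.

\begin{thm}[Existence and uniqueness for $\Pz$]\label{T1}
For all compatible data, Problem~$\Pz$ has a subsonic solution on some interval $[0,T']$, $T'>0$. Two subsonic solutions with the same data coincide as long as both exist. For every $\Gamma(0)$ and every smooth initial velocity with $|V|<1$, the compatible pairs $(w_*(0),\theta_*(0))$ are dense in $H^1(\Omega)\times L^2(\Omega)$.
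\end{thm}

\section{Asymptotic behaviour as $\eps\searrow0$}\label{s3}

Fix a subsonic solution of $\Pz$ on $[0,T]$; neither the solution nor $T$ is assumed to be small. Let $s(\cdot,t)$ be the signed distance from $\Gamma(t)$, positive in $\Omega^+(t)$. Choose $\rho\in(0,1)$ such that the tube $\{|s|\le2\rho\}$ does not meet $\partial\Omega$ and $s$ is smooth there. In this tube we set $n=\nabla s$ and $V=-s_t$; both are constant along normal lines.

Take $\zeta\in C_c^\infty(-\rho,\rho)$ with $\zeta(0)=1$ and $0\le\zeta(r)\le1-r^2$ for $|r|<\rho$. Take also $\zeta_1\in C_c^\infty(-2\rho,2\rho)$ with $0\le\zeta_1\le1$ and $\zeta_1=1$ on $[-\rho,\rho]$. We define the smooth fields
\[
Z:=\int_0^s\zeta(r)\,dr,\qquad\nu:=\nabla Z=\zeta(s)n,\qquad B:=\zeta_1(s)Vn,\qquad J:=\frac1{1-|B|^2},
\]
and the derivative $X:=\partial_t+B\cdot\nabla$, which follows the front. Let $\psi$ be the Lipschitz function with $\psi(r)=\sign r$ for $|r|\ge1$ and $\sigma\psi'=\sqrt{2W}$ in $(-1,1)$.

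For a solution of $\Pe$ we put $z:=\psi(u)$, $v:=u-\chi$ and
\begin{equation}\label{hats}
\hth:=\theta-\theta_*-(J-1)v,\qquad\hp:=\nabla(w-w_*)+JBv .
\end{equation}
By \eqref{jumps}, the terms in $v$ spread the jumps of $\theta_*$ and $\nabla w_*$ over the actual transition layer. The error functional is $E:=E_1+E_2+E_3$, where
\begin{gather*}
E_1:=\int_\Omega\Bigl(\frac\eps2|\nabla u|^2+\frac1\eps W(u)-\sigma\nu\cdot\nabla z\Bigr),\qquad E_2:=\int_\Omega(\chi-z)Z,\\
E_3:=\int_\Omega\Bigl(\frac12\hth^2+\frac12|\hp|^2+\hth\,B\cdot\hp\Bigr).
\end{gather*}
The three integrands are nonnegative. We measure the initial error by
\[
d_0:=E(0)+\alpha^2\bigl(\norm{\nabla\theta_0}_{L^2(\Omega)}^2+\norm{\Delta w_0}_{L^2(\Omega)}^2\bigr),
\]
where the last term is omitted if $\alpha=0$.

\begin{thm}[Error estimate]\label{T2}
Assume \eqref{h1}--\eqref{h5}, $\alpha\le\eps$ and $d_0\le1$, and set $\omega:=d_0+\eps+\alpha/\eps$. Then
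\begin{equation}\label{main}
\sup_{[0,T]}E+\int_Q\bigl(\eps|Xu|^2+\alpha|\nabla\theta|^2\bigr)\le c\,\omega,
\end{equation}
where $c$ is independent of $\alpha$, $\eps$ and $(w_0,\theta_0,u_0)$. In particular, for $q=1,2$,
\begin{equation}\label{main2}
\sup_{[0,T]}\Bigl(\norm{u-\chi}_{L^q(\Omega)}+\norm{\theta-\theta_*}_{L^q(\Omega)}+\norm{\nabla(w-w_*)}_{L^q(\Omega)}\Bigr)\le c\,\omega^{1/(2q)} .
\end{equation}
\end{thm}

\begin{remark}\label{data}
There are always data with $d_0\le c(\eps+\alpha)$. Let $U:\R\to[-1,1]$ solve $U'=\sqrt{2W(U)}$, $U(0)=0$. By \eqref{h2}--\eqref{h3} we have $c_0(1-|r|)^2\le W(r)\le c(1-|r|)$ on $[-1,1]$, so $1-|U|$ and $U'$ decay exponentially. For $u_0=U(s(\cdot,0)/\eps)$ the integrand of $E_1(0)$ is $\eps^{-1}(1-\zeta(s))U'(s/\eps)^2$. Hence $E_1(0)+E_2(0)\le c\eps^2$ and $\int_\Omega v(0)^2\le c\eps$. If $\alpha=0$, take $(w_0,\theta_0)=(w_*(0),\theta_*(0))$. If $\alpha>0$, mollify this pair near $\Gamma(0)$ at the scale $\eps+\alpha$. This adds $O(\eps+\alpha)$ to $E_3(0)$ and gives $\int_\Omega(|\nabla\theta_0|^2+|\Delta w_0|^2)\le c/(\eps+\alpha)$.
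\end{remark}

The ratio $\alpha/\eps$ in Theorem~\ref{T2} reflects a true obstruction. To show this we assume in addition that
\begin{equation}\label{h6}
W\in C^1(-1,1),\qquad rW'(r)\le0\ \text{ for all }r\in(-1,1)\text{ close to }\pm1,
\end{equation}
which holds for the three potentials mentioned above.

\begin{thm}[Criterion for convergence]\label{T3}
Assume \eqref{h1}--\eqref{h5}, \eqref{h6}, and that $V$ does not vanish identically on $\Sigma$. Consider a sequence of parameters and data along which $\eps\to0$, $\alpha\to0$ and $d_0\to0$. Then
\[
u\to\chi\ \text{ in }L^1(Q)\qquad\text{if and only if}\qquad\alpha/\eps\to0 .
\]
\end{thm}

\begin{remark}
We do not identify the limit when $\alpha/\eps\not\to0$. Supersonic fronts, fronts that meet $\partial\Omega$, and the evolution after a singularity are also outside the scope of these theorems.
\end{remark}

\section{Notation and basic estimates}\label{s4}

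We write $\norm\cdot$ for the norm of $L^2(\Omega)$, $\int$ for the integral over $\Omega$, and $Q_t:=\Omega\times(0,t)$. The positive constants $c,c_i$, and those implied by $O(\cdot)$, may depend on $\Omega,T,W,\kappa,f$ and the solution of $\Pz$, but not on $\alpha$, $\eps$ or the data of $\Pe$. We always assume $d_0\le1$. With $V_0:=\max|B|<1$ we have
\begin{equation}\label{E3}
2E_3\ge(1-V_0)\bigl(\norm\hth^2+\norm\hp^2\bigr).
\end{equation}
Since $Xs=0$ and $(n\cdot\nabla)B=0$ for $|s|\le\rho$, we also have
\begin{equation}\label{geo}
X\chi=0,\qquad XZ=0,\qquad(\nu\cdot\nabla)B=0,\qquad X\nu_i=-\partial_iB\cdot\nu .
\end{equation}
The last identity is the derivative of the second one.

\step{The interfacial error.} Let $\iota$ be the characteristic function of $\{|u|<1\}$, and set
\[
a:=\sqrt{2W(u)/\eps},\qquad b:=\sqrt\eps\,\nabla u,\qquad e:=\tfrac12(a^2+|b|^2),\qquad\he:=e-\iota a\,\nu\cdot b .
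\]
Then $\sigma\nabla z=\iota ab$, $\sigma Xz=\iota a\sqrt\eps\,Xu$ and $E_1=\int\he$. Completing squares, we find
\begin{equation}\label{coer}
|b-\iota a\nu|^2\le2\he,\qquad(a-\iota\nu\cdot b)^2\le2\he,\qquad\min\{s^2,1\}\,e\le(1-\iota|\nu|)e\le\he .
\end{equation}
In the tube, let $\nabla^\top:=\nabla-n(n\cdot\nabla)$. The first inequality gives
\begin{equation}\label{tang}
|\nabla^\top z|\le c\,a\sqrt{\he},\qquad|\nabla^\top z|+|Xz|\le c\,a\bigl(\he+\eps|Xu|^2\bigr)^{1/2}.
\end{equation}

\step{The energy balance.} Put $\mu:=\theta-\eps u_t=-\eps\Delta u+\eps^{-1}(\xi+g(u))$. The chain rule \cite[Lemme~3.3]{Brezis} gives $\frac d{dt}\int e=\int\mu u_t$. Adding the energy identity of the linear equation \eqref{1}, we obtain
\begin{equation}\label{energy}
\frac d{dt}\int\Bigl(\frac{\theta^2+|\nabla w|^2}2+e\Bigr)+\eps\norm{u_t}^2+\alpha\norm{\nabla\theta}^2+\kappa\norm{\nabla w}^2=\int f\theta .
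\end{equation}
The initial energy is bounded, because $d_0\le1$ and $\int e=E_1-\sigma\int z\Div\nu$. Therefore
\begin{equation}\label{apriori}
\sup_{[0,T]}\Bigl(\norm\theta^2+\norm{\nabla w}^2+\int e+E\Bigr)+\int_Q\bigl(\eps u_t^2+\eps|Xu|^2+\alpha|\nabla\theta|^2\bigr)\le c .
\end{equation}

\step{Comparison of $u$, $z$ and $\chi$.} By \eqref{h3}, $|u-z|\le c\sqrt{W(u)}$ and $|u^2-1|\le c\sqrt{W(u)}+cW(u)$. If $\bar u$ is the truncation of $u$ at $\pm1$, then
\[
\int\sqrt{2W(u)}=\sqrt\eps\int(a-\iota\nu\cdot b)-\eps\int\bar u\Div\nu\le c\bigl(\sqrt{\eps E_1}+\eps\bigr).
\]
As $\int W(u)\le c\eps$, it follows that
\begin{equation}\label{uz}
\norm{u-z}^2\le c\eps,\qquad\int\bigl(|u-z|+|u^2-1|\bigr)\le c\bigl(\sqrt{\eps E_1}+\eps\bigr).
\end{equation}

Let $\Gamma_0:=\Gamma(0)$ and choose a smooth family of diffeomorphisms $\pi_t:\Gamma_0\to\Gamma(t)$. In the tube $\{|s|<\rho\}$ we use the coordinates $(y,r,t)$ defined by $x=\pi_t(y)+rn(\pi_t(y),t)$. Thus $r=s$ and $\chi=\sign r$. Set
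\[
h(y,t):=\int_{-\rho}^\rho|z-\chi|\,dr .
\]
For every $r_0>0$ we have $h\le4r_0+r_0^{-1}\int_{-\rho}^\rho|r||z-\chi|\,dr$. We optimize in $r_0$ and note that $\chi Z$ is comparable to $\min\{|s|,1\}$. This yields
\begin{equation}\label{height}
\norm h_{L^2(\Gamma_0)}+\norm{z-\chi}_{L^1(\Omega)}\le c\sqrt{E_2}.
\end{equation}
In particular, \eqref{main2} follows from \eqref{main} by \eqref{hats}, \eqref{E3}, \eqref{uz} and \eqref{height}.

\section{Estimates for the error functional}\label{s5}

In this section and in the next one, the assumptions of Theorem~\ref{T2} are in force. By \eqref{jumps}, the functions
\[
\Theta:=\theta_*-(J-1)\chi,\qquad\nabla w_*+JB\chi,\qquad\Lambda:=\theta_*+B\cdot\nabla w_*
\]
do not jump across $\Sigma$, so they are Lipschitz continuous in $Q$. Moreover, $\Theta=\{\theta_*\}$ on $\Sigma$ and
\begin{equation}\label{split}
\theta=\hth+\Theta+(J-1)u .
\end{equation}

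\step{First estimate.} We differentiate $E_1$, adapting the computation in \cite{FLS}. Write $\nabla B(p,q):=\sum_{i,j}p_i\,\partial_iB_j\,q_j$. The chain rule, applied on almost every line, gives $\nabla\phi(u)=\xi\nabla u$. Hence an integration by parts yields
\[
\int\mu\,B\cdot\nabla u=\int\bigl(\nabla B(b,b)-e\Div B\bigr),
\]
and so
\begin{equation}\label{a1}
\frac d{dt}\int e=\int\mu\,Xu+\int e\Div B-\int\nabla B(b,b).
\end{equation}
Next we use \eqref{geo} and the identity $\Div(B\Div\nu)=\Div\bigl(\nu\Div B+(B\cdot\nabla)\nu-(\nu\cdot\nabla)B\bigr)$ to get
\begin{equation}\label{a2}
\begin{split}
-\frac d{dt}\int\nu\cdot\nabla z&=\int Xz\Div\nu+\int z\Div(\nu_t+B\Div\nu)\\
&=\int Xz\Div\nu-\int\nu\cdot\nabla z\,\Div B+\int\nabla B(\nabla z,\nu).
\end{split}
\end{equation}
Multiply \eqref{a2} by $\sigma$ and add \eqref{a1}. Since $\nabla B(\nu,\cdot)=0$, the result is
\[
E_1'=\int\mu\,Xu+\sigma\int Xz\Div\nu+\int\he\Div B-\int\nabla B(b-\iota a\nu,b-\iota a\nu).
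\]
The last two integrals are $O(E_1)$. In the first one we insert $\mu=\theta-\eps u_t$, \eqref{split} and
\[
-\eps u_t\,Xu=-\eps|Xu|^2+\sqrt\eps\,Xu\;B\cdot(b-\iota a\nu)+\sigma B\cdot\nu\,Xz .
\]
With $R:=\Theta+\sigma(B\cdot\nu+\Div\nu)$, we obtain
\begin{equation}\label{a3}
\begin{split}
E_1'+\eps\norm{Xu}^2={}&\int\hth\,Xu+\int R\,Xz+\sqrt\eps\int Xu\;B\cdot(b-\iota a\nu)\\
&+\int\Theta\,X(u-z)+\frac12\int(J-1)X(u^2-1)+O(E_1).
\end{split}
\end{equation}
The function $R$ is Lipschitz continuous, and it vanishes on $\Sigma$ by \eqref{GT}. In view of \eqref{coer}, the second and third integrals on the right are thus at most $c\sqrt{\eps E_1}\norm{Xu}$. For the second line, set
\[
F_1:=\int\Bigl(\Theta(u-z)+\frac12(J-1)(u^2-1)\Bigr).
\]
Moving $X$ onto the coefficients and using \eqref{uz}, we see that this line equals $F_1'+O(E_1+\eps)$. We conclude that
\begin{equation}\label{est1}
(E_1-F_1)'+\frac\eps2\norm{Xu}^2\le\int\hth\,Xu+c(E+\eps),\qquad|F_1|\le c\bigl(\sqrt{\eps E}+\eps\bigr).
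\end{equation}
A direct estimate of $\int\hth\,Xu$ would lose a factor $\eps^{-1/2}$. This term will be cancelled by the third estimate.

\step{Second estimate.} By \eqref{geo}, \eqref{coer} and $|Z|\le\min\{|s|,1\}$,
\begin{equation}\label{est2}
E_2'=-\int Z\,Xz+\int(\chi-z)Z\Div B\le c\sqrt{\eps E}\,\norm{Xu}+cE .
\end{equation}

\step{Third estimate.} The errors in the enthalpy and in the displacement gradient,
\[
\eta:=\theta-\theta_*+v=\hth+Jv,\qquad p:=\nabla(w-w_*)=\hp-JBv,
\]
satisfy, in the sense of distributions in $Q$,
\begin{equation}\label{cons}
\eta_t=\Div p+\alpha\Delta\theta,\qquad p_t+\kappa p=\nabla(\theta-\theta_*),\qquad\partial_ip_j=\partial_jp_i .
\end{equation}
In the corresponding fluxes in the moving frame, the terms in $v$ drop out:
\begin{equation}\label{flux}
m:=p+\eta B=\hp+\hth B,\qquad\lambda:=\theta-\theta_*+B\cdot p=\hth+B\cdot\hp .
\end{equation}
From \eqref{cons} we deduce
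\[
X\eta=\Div m-\eta\Div B+\alpha\Delta\theta,\qquad Xp_i=\partial_i\lambda-\partial_iB\cdot p-\kappa p_i .
\]
Since $Xv=Xu$, this means that
\begin{equation}\label{moving}
X\hth=\Div m-J\,Xu+\alpha\Delta\theta+\ell_0,\qquad X\hp=\nabla\lambda+JB\,Xu+\ell,
\end{equation}
where $\ell_0$ and $\ell$ are linear combinations of $\hth,\hp,v$ with smooth coefficients.

The partial derivatives of the integrand of $E_3$ with respect to $\hth$ and $\hp$ are $\lambda$ and $m$. We therefore multiply the two equations in \eqref{moving} by $\lambda$ and $m$, add, and integrate. The term $\Div(\lambda m)$ has zero integral, because $m=p$ near $\partial\Omega$. The coefficient of $Xu$ is
\[
-J(\lambda-B\cdot m)=-J(1-|B|^2)\hth=-\hth .
\]
Hence there are smooth fields $A_0$ and $A$, determined by $B$ and $\kappa$, such that
\begin{equation}\label{est3}
E_3'\le-\int\hth\,Xu+\alpha\int\lambda\Delta\theta+\mathcal R+cE_3,\qquad\mathcal R:=\int v\,(A_0\lambda+A\cdot m).
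\end{equation}

If $\alpha>0$, then $\hth,\hp\in H^1(Q)$ and the computation is justified. If $\alpha=0$, we keep $u$ fixed and approximate $(w,\theta)$ in $C^0([0,T];H^1(\Omega)\times L^2(\Omega))$ by regular solutions of the linear equation \eqref{1}, whose sources converge to $f-u_t$ in $L^2(Q)$. The error in the source is only multiplied by $\lambda$, so the time-integrated form of \eqref{est3} passes to the limit.

\step{Fourth estimate.} Let $\alpha>0$. The Fourier term in \eqref{est3} has no sign, since $\lambda=\theta+B\cdot\nabla w-\Lambda$. Recall that $\norm{D^2\varphi}=\norm{\Delta\varphi}$ for compactly supported $\varphi$. We apply this to a cut-off of $w$ minus its mean value, and use \eqref{apriori}, to find $\norm{D^2w\,B}\le V_0\norm{\Delta w}+c$. Thus
\begin{equation}\label{v1}
\alpha\int\lambda\Delta\theta\le-\alpha\norm{\nabla\theta}^2+\alpha\norm{\nabla\theta}\bigl(V_0\norm{\Delta w}+c\bigr).
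\end{equation}
To gain control of $\Delta w$ we use the analogue of the Bresch--Desjardins entropy \cite{BD},
\[
F_2:=\frac{\alpha^2}4\norm{\Delta w}^2-\frac\alpha2\int\theta\Delta w .
\]
Equation \eqref{1} gives
\[
2F_2'+\alpha(1+\alpha\kappa)\norm{\Delta w}^2=\alpha\norm{\nabla\theta}^2+\alpha\int(u_t-f+\kappa\theta)\Delta w .
\]
We add half of this identity to \eqref{v1}. As $V_0<1$, the Young inequality yields
\begin{equation}\label{est4}
F_2'+\alpha\int\lambda\Delta\theta\le-\frac{1-V_0}4\,\alpha\norm{\nabla\theta}^2+c\alpha\bigl(1+\norm{u_t}^2\bigr).
\end{equation}
By \eqref{apriori}, the time integral of the last term is at most $c\alpha/\eps\le c\,\omega$.

It remains to bound $F_2$. Testing \eqref{1} by $-\Delta\theta$, we get
\[
\alpha^2\norm{\Delta w(t)}^2\le\alpha^2\bigl(\norm{\nabla\theta_0}^2+\norm{\Delta w_0}^2\bigr)+\frac\alpha2\int_Q|f-u_t|^2\le c\,\omega .
\]
Moreover, $\alpha\bigl|\int(\Theta+(J-1)u)\Delta w\bigr|\le c\alpha/\sqrt\eps\le c\,\omega$, by an integration by parts and \eqref{apriori}. On account of \eqref{split}, we arrive at
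\begin{equation}\label{F2}
|F_2|\le c\bigl(\sqrt{\omega E}+\omega\bigr).
\end{equation}
For $\alpha=0$ we set $F_2:=0$.

\section{The remainder term and the error estimate}\label{s6}

Inequality \eqref{height} only gives $\norm{z-\chi}\le cE^{1/4}$, and this order is attained by a displaced front. The resulting bound $|\mathcal R|\le c(E^{3/4}+\eps)$ would not even imply convergence. We shall do better after integration in time.

Fix an interval $I=[t_0,t_0+\tau]\subset[0,T]$, with $\tau\le1$, and define the positive numbers $\delta_0,\delta$ by
\[
\delta_0^2:=\omega+E(t_0),\qquad\delta^2:=\omega+\sup_IE+\int_I\bigl(\eps\norm{Xu}^2+\alpha\norm{\nabla\theta}^2\bigr)dt .
\]
By \eqref{apriori} we have $\sqrt\alpha\le\sqrt\eps\le\delta_0\le\delta\le c$, and \eqref{est2} gives
\begin{equation}\label{E2}
\sup_IE_2\le\delta_0^2+c\sqrt\tau\,\delta^2 .
\end{equation}

\begin{lem}\label{L}
For every $t\in I$ we have $\bigl|\int_{t_0}^t\mathcal R\bigr|\le c\,\delta\delta_0+c\,\tau^{1/4}\delta^2$, with $c$ independent of $I$.
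\end{lem}

\begin{proof}
The integral of $v^2$ over $\{|s|\ge\rho/2\}$ is at most $c(\eps+E_2)$, so this region contributes at most $c\tau\delta^2$. Using a cut-off, we may thus assume that $A_0$ and $A$ are supported in $\{|s|<\rho\}$. We work in the coordinates $(y,r,t)$ and write $\nabla':=(\partial_t,\nabla_y)$. These derivatives are tangent to the level sets of $s$, so they are bounded combinations of $X$ and $\nabla^\top$.

\step{Step 1: a regularized height.} Let $P:=\exp(\delta^2\Delta_{\Gamma_0})$ be the heat semigroup of $\Gamma_0$, acting on the variable $y$. It is a symmetric Markov operator. Since $\Gamma_0$ is compact, $\dim\Gamma_0\le2$ and $\delta\le c$, the standard heat semigroup bounds (see \cite{BGL}) give
\begin{equation}\label{heat}
\norm{P\varphi}_{L^\infty}\le c\delta^{-2}\norm\varphi_{L^1},\quad|\nabla_yP\varphi|\le cP|\nabla_y\varphi|,\quad\norm{\varphi-P\varphi}_{L^1}\le c\delta\norm{\nabla_y\varphi}_{L^1}.
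\end{equation}
Define
\[
k(y,r,t):=\int_{-\rho}^rP(z-\chi)(y,r',t)\,dr',\qquad k_0:=\sup_r|k|,\qquad k_1:=\sup_r|\nabla'k| .
\]
The function $k$ is of class $H^1$ in the space-time tube, and $|\partial_rk|\le2$. We claim that, for almost all times in $I$,
\begin{equation}\label{k}
\int_{\{|s|<\rho\}}|v-\partial_rk|^2\le c\delta^2,\quad\norm{k_0}_{L^2(\Gamma_0)}\le c\sqrt{E_2},\quad\norm{k_1}_{L^2(\Gamma_0)}\le c\bigl(\delta+\sqrt\eps\norm{Xu}\bigr).
\end{equation}

Since $\chi$ depends only on $r$, we have $v-\partial_rk=(u-z)+(z-Pz)$. By \eqref{heat} and \eqref{tang},
\[
\int_{\{|s|<\rho\}}|z-Pz|^2\le2\int_{\{|s|<\rho\}}|z-Pz|\le c\delta\norm a\sqrt{E_1}\le c\delta^2 .
\]
Together with \eqref{uz}, this proves the first bound. The second follows from $k_0\le Ph$ and \eqref{height}. For the third, \eqref{heat}, \eqref{tang} and the Cauchy--Schwarz inequality give
\[
k_1^2\le c\,P\Bigl(\int_{-\rho}^\rho a^2\,dr\Bigr)\,P\Bigl(\int_{-\rho}^\rho\bigl(\he+\eps|Xu|^2\bigr)dr\Bigr).
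\]
Now $a^2\le2\he+2\sigma\zeta(r)\partial_rz$, and $\int_{-\rho}^\rho\zeta\,\partial_rz\,dr=-\int_{-\rho}^\rho\zeta'z\,dr$ is bounded. By the first inequality in \eqref{heat}, the first factor is therefore at most $c(1+\delta^{-2}E_1)\le c$. Integration over $\Gamma_0$ completes the proof of \eqref{k}.

\step{Step 2: conserved currents.} By \eqref{k}, replacing $v$ with $\partial_rk$ changes $\int_{t_0}^t\mathcal R$ by at most $c\tau\delta^2$. Consider the following space-time fields, whose time component is written first:
\[
Y^0:=(\eta,-p-\alpha\nabla\theta),\qquad Y^i:=\bigl(p_i,-(\theta-\theta_*)\mathbf e_i\bigr),\qquad Y^{ij}:=(0,p_i\mathbf e_j-p_j\mathbf e_i).
\]
Here $1\le i,j\le N$ and $(\mathbf e_i)$ is the standard basis. By \eqref{cons}, their space-time divergences are $0$, $-\kappa p_i$ and $0$. With $\mathbf n:=\nabla_{t,x}s=(-V,n)$, formula \eqref{flux} shows that
\begin{gather*}
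m\cdot n=-Y^0\cdot\mathbf n-\alpha\,n\cdot\nabla\theta,\qquad\lambda=-\sum_in_i\,Y^i\cdot\mathbf n,\\
m_i-(m\cdot n)n_i=\sum_jn_j\,Y^{ij}\cdot\mathbf n .
\end{gather*}
The term $\alpha\,n\cdot\nabla\theta$ contributes at most $c\int_I\alpha\norm{\nabla\theta}\le c\,\delta\delta_0$. So it suffices to estimate the integral of $\varphi\,\partial_rk\,Y\cdot\mathbf n$, where $Y$ is one of the above fields and $\varphi$ is a fixed smooth function supported in the tube.

\step{Step 3: integration by parts.} Let $Y_0$ be the time component of $Y$; it is continuous in time with values in $L^2(\Omega)$. We test $\Div_{t,x}Y$ by $\varphi k$. Since $|\nabla_{t,x}k-\partial_rk\,\mathbf n|\le ck_1$ and $|\Div_{t,x}Y|\le c|Y|$, we get
\[
\Bigl|\int_{t_0}^t\!\int\varphi\,\partial_rk\,Y\cdot\mathbf n\Bigr|\le c\sup_I\int_{\{|s|<\rho\}}|Y_0|k_0+c\int_I\int_{\{|s|<\rho\}}|Y|(k_0+k_1).
\]
We have $|Y|\le c\bigl(|\hth|+|\hp|+|u-z|+|z-\chi|+\alpha|\nabla\theta|\bigr)$, and the last term is absent for $Y_0$. As $k_0$ and $k_1$ do not depend on $r$,
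\[
\int_{\{|s|<\rho\}}|z-\chi|\,k_i\le c\norm h_{L^2(\Gamma_0)}\norm{k_i}_{L^2(\Gamma_0)}\le c\delta\norm{k_i}_{L^2(\Gamma_0)},\qquad i=0,1 .
\]
Hence, by \eqref{k}, the right-hand side above is at most
\[
c\delta\sup_I\sqrt{E_2}+c\int_I\bigl(\delta+\alpha\norm{\nabla\theta}\bigr)\bigl(\delta+\sqrt\eps\norm{Xu}\bigr)dt\le c\delta\sup_I\sqrt{E_2}+c(\sqrt\tau+\sqrt\alpha)\delta^2 .
\]
The lemma follows from \eqref{E2} and $\sqrt\alpha\,\delta\le c\delta_0$.
\end{proof}

\step{Proof of Theorem~\ref{T2}.} We add \eqref{est1}, \eqref{est3} and \eqref{est4}. The terms $\pm\int\hth\,Xu$ cancel. We integrate from $t_0$ to $t\in I$ and use the bounds on $F_1$ and $F_2$, inequality \eqref{E2} and Lemma~\ref{L}. Taking the supremum over $t$, and recalling that $\omega\le\delta_0^2\le\delta\delta_0$, we obtain
\[
\delta^2\le c_1\delta\delta_0+c_1\tau^{1/4}\delta^2,
\]
with $c_1$ independent of $I$. If $c_1\tau^{1/4}\le1/2$, then $\delta\le2c_1\delta_0$. A fixed number of consecutive intervals of such a length covers $[0,T]$, and \eqref{main} follows by iteration. \qed

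\section{Necessity of the condition $\alpha=o(\eps)$}\label{s7}

The ``if'' part of Theorem~\ref{T3} is contained in Theorem~\ref{T2}. For the converse, assume that $u\to\chi$ in $L^1(Q)$. We first show that the Fourier term dissipates no energy in the limit. Then we show that this is impossible along a moving front, unless $\alpha/\eps\to0$.

The estimates of Section~\ref{s4} do not require $\alpha\le\eps$. By \eqref{apriori}, $z_t$ is bounded in $L^2(0,T;L^1(\Omega))$. In view of \eqref{uz}, both $z$ and $u$ thus tend to $\chi$ in $C^0([0,T];L^2(\Omega))$. Adding a multiple of $e^{-\kappa t}$ to $w$, we may assume that $w_0-w_*(0)$ has zero mean. Then every weak limit of $w-w_*$ is a finite energy solution of the homogeneous damped wave equation with null data, so it vanishes. Since $\theta+u$ and $\nabla w$ are weakly equicontinuous in time by \eqref{1}, we infer that
\begin{equation}\label{weak}
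\theta(t)\rightharpoonup\theta_*(t),\quad\nabla w(t)\rightharpoonup\nabla w_*(t)\ \text{ in }L^2(\Omega),\qquad\int e(t)=E_1(t)+2\sigma|\Gamma(t)|+o(1)
\end{equation}
for every $t$. At $t=0$ the convergences are strong, and $E_1(0)\to0$.

\step{An equipartition inequality.} Let $q:=(B\cdot\nu)^2$. We claim that, for every $t$,
\begin{equation}\label{equi}
\int_{Q_t}q\,\iota a^2\le2\sigma\int_0^t\!\int_\Gamma V^2+c\int_0^tE_1+o(1).
\end{equation}
On $(-1,1)$ set $S(r):=\int_0^r(2W)^{-1/2}$ and $\varphi:=S\sqrt{2W}$. Then $W'\varphi=2W(\varphi'-1)$, so $\varphi'$ is bounded from above by \eqref{h6}. For $r_0<r<1$, with $r_0$ close to $1$, the monotonicity of $W$ gives $0\le\varphi(r)\le S(r_0)\sqrt{2W(r)}+1-r_0$. Hence $\varphi$ tends to $0$ at $1$, and likewise at $-1$. We extend $\varphi$ by zero.

Test $\mu=-\eps\Delta u+\eps^{-1}(\xi+g(u))$ by $q\varphi_j(u)$, where $\varphi_j:=\sign(\varphi)(|\varphi|-1/j)^+$ is Lipschitz continuous and compactly supported in $(-1,1)$. Let $j\to\infty$, using dominated convergence for the positive parts of $\varphi_j'$ and $W'\varphi_j$, and monotone convergence for their negative parts. We find that $q\iota\varphi'(u)e$ is integrable and that
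\[
\int_{Q_t}q\,\iota\bigl(2\varphi'(u)e-a^2\bigr)=\int_{Q_t}\varphi(u)\bigl(q\mu-\eps\nabla q\cdot\nabla u\bigr).
\]
The right-hand side is $o(1)$, because $\varphi(u)\to0$ in $L^2(Q)$, while $\mu$ and $\eps\nabla u$ are bounded there.

Now write $e=\he+\iota\sqrt{2W(u)}\,\nu\cdot\nabla u$. On $(-1,1)$ we have $2\varphi'\sqrt{2W}=\Phi'$, where $\Phi:=\varphi\sqrt{2W}+\sigma\psi$. This function extends continuously by $\Phi=\pm\sigma$ outside $(-1,1)$. An integration by parts, justified by truncating $u$ at $\pm(1-1/j)$, gives
\[
\int_{Q_t}q\,\iota a^2\le c\int_0^tE_1-\int_{Q_t}\Phi(u)\Div(q\nu)+o(1).
\]
Since $\Phi(u)\to\sigma\chi$ in $L^1(Q)$, this proves \eqref{equi}.

\step{Comparison of the energy balances.} By \eqref{jumps} and \eqref{GT},
\[
\tfrac12V\bigl[\theta_*^2+|\nabla w_*|^2\bigr]+[\theta_*\partial_nw_*]=-2V\{\theta_*\}=2\sigma V(V+K).
\]
Testing \eqref{bulk} by $\theta_*$ and using $\frac d{dt}|\Gamma|=\int_\Gamma VK$, we therefore obtain
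\begin{equation}\label{energy0}
\frac d{dt}\Bigl(\int\frac{\theta_*^2+|\nabla w_*|^2}2+2\sigma|\Gamma|\Bigr)+2\sigma\int_\Gamma V^2+\kappa\norm{\nabla w_*}^2=\int f\theta_* .
\end{equation}
Set $D:=\sqrt\eps\,u_t+\iota aB\cdot\nu$, so that $\eps u_t^2=D^2-2\sigma B\cdot\nu\,z_t-q\,\iota a^2$. The integral of the middle term over $Q_t$ tends to $4\sigma\int_0^t\int_\Gamma V^2$. Hence \eqref{equi} gives
\[
\int_{Q_t}\eps u_t^2\ge\int_{Q_t}D^2+2\sigma\int_0^t\!\int_\Gamma V^2-c\int_0^tE_1-o(1).
\]
We integrate \eqref{energy} and \eqref{energy0} over $(0,t)$ and subtract. By \eqref{weak} and weak lower semicontinuity,
\[
E_1(t)+\int_{Q_t}\bigl(D^2+\alpha|\nabla\theta|^2\bigr)\le c\int_0^tE_1+o(1).
\]
As $E_1$ is bounded, the Fatou and Gronwall lemmas show that $\limsup E_1(t)=0$ for all $t$. Since $\sqrt\eps\,Xu=D+B\cdot(b-\iota a\nu)$, we conclude that
\begin{equation}\label{small}
\int_Q\mathcal D\to0,\qquad\text{where }\ \mathcal D:=\he+\eps|Xu|^2+\alpha|\nabla\theta|^2 .
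\end{equation}

\step{Blow-up at the scale $\alpha$.} Suppose, for a contradiction, that $\alpha\ge c_2\eps$ along a subsequence. Choose a closed space-time ball $\mathcal U\subset Q\cap\{|s|<\rho\}$, centred on $\Sigma$, on which $V\ne0$. Let $\bar z$ be the mean of $z$ over space-time balls of radius $\alpha$. Then $\bar z\to\chi$ in $L^1(\mathcal U)$ and $|\nabla_{t,x}\bar z|\le c/\alpha$. We apply the lower semicontinuity of the total variation to the truncation of $\bar z$ at $\pm1/2$. This shows that $\mathcal U\cap\{|\bar z|\le1/2\}$ has measure at least $\alpha/c$. By Fubini's theorem, for any $L\ge1$ with $L\alpha$ small, this set contains a point $x_\alpha$ such that
\[
\alpha^{-N}\int_{B_{L\alpha}(x_\alpha)}\mathcal D\le cL^{N+1}\int_Q\mathcal D .
\]
By \eqref{small}, we can let $L\to\infty$ so slowly that both $L\alpha$ and the right-hand side tend to $0$. We may assume that $x_\alpha$ converges. Denote by $n_0,\nu_0$ and $V_1\neq0$ the values of $n,\nu$ and $V$ at the limit point.

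Let the superscript $\sharp$ indicate composition with the map $(x,t)\mapsto x_\alpha+\alpha(x,t)$. Then $\alpha\mathcal D^\sharp\to0$ in $L^1_{\rm loc}(\R^{N+1})$; in particular, $\nabla\theta^\sharp\to0$ in $L^2_{\rm loc}$. From $e=\he+\sigma\nu\cdot\nabla z$ we get, for every test function $\varrho$,
\begin{equation}\label{blow}
\int_{\R^{N+1}}\varrho\,\alpha e^\sharp=-\sigma\int_{\R^{N+1}}z^\sharp\,\nu_0\cdot\nabla\varrho+o(1).
\end{equation}
So $\alpha e^\sharp$ is bounded in $L^1_{\rm loc}$. By $\sigma|\nabla z|\le e$ and \eqref{tang}, $z^\sharp$ is bounded in $BV_{\rm loc}$, and a subsequence converges in $L^1_{\rm loc}$ to a function of $n_0\cdot x-V_1t$ alone. Moreover, $\psi$ is a homeomorphism of $[-1,1]$, and $((|u|-1)^+)^2\le c\eps\he\le c\alpha\mathcal D$. It follows that
\[
u^\sharp\to U(n_0\cdot x-V_1t)\quad\text{in }L^2_{\rm loc},\qquad\text{for some }U\text{ with }|U|\le1 .
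\]
Eliminating $w$ from \eqref{1} and rescaling, we have
\[
(\partial_t+\alpha\kappa)\bigl(\partial_tu^\sharp+\partial_t\theta^\sharp-\Delta\theta^\sharp-\alpha f^\sharp\bigr)=\Delta\theta^\sharp .
\]
We take the spatial gradient and pass to the limit in the sense of distributions. This gives $V_1^2U'''=0$. Being bounded, $U$ is constant, and $|\psi(U)|\le1/2$ by the choice of $x_\alpha$. Thus the right-hand side of \eqref{blow} tends to $0$. For $\varrho\ge0$, $\varrho\not\equiv0$, the left-hand side is at least $c_0c_2\int\varrho\,(|u^\sharp|-1)^2$, which has a positive limit. This contradiction proves Theorem~\ref{T3}. \qed

\section{Well-posedness of $\Pz$}\label{s8}

We now prove Theorem~\ref{T1}. The auxiliary symbols of Sections~\ref{s4}--\ref{s7} are no longer in use. On $\Sigma$ we still write $X=\partial_t+Vn\cdot\nabla$ and $J=(1-V^2)^{-1}$. A function is called \emph{flat} if it vanishes to infinite order at $t=0$.

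\step{Uniqueness.} Apply Theorem~\ref{T2}, with $\alpha=0$ and the data of Remark~\ref{data}, to two subsonic solutions with the same initial values. Both are limits of the same sequence. So they have the same $\chi$ and $\theta_*$, and hence the same $w_*$.

\step{Compatible data.} Take any smooth motion with $|V|<1$ that has the given initial position and velocity. On $\Sigma$ prescribe $\partial_nw_*^\pm=\mp JV$, and a common trace solving $Xw_*+\kappa w_*=-\sigma(V+K)$ with an arbitrary smooth initial value. On $\partial\Omega$ prescribe an arbitrary smooth trace and $\partial_nw_*=0$. Both surfaces are noncharacteristic for the wave operator. Borel's lemma thus gives a configuration with these Cauchy data for which $R_1$ vanishes to infinite order on $\Sigma$ and on $\partial\Omega$. In particular, $R_1$ is smooth across $\Sigma$, and $R_2=0$.

Now add the solution of the Neumann problem for $w'_{tt}+\kappa w'_t-\Delta w'=-R_1$, with arbitrary initial data in $C_c^\infty(\Omega\setminus\Gamma_0)$. This solution is smooth and vanishes to infinite order on $\Gamma_0\times\{0\}$, so the new residuals are flat. The data obtained in this way are dense in $H^1(\Omega)\times L^2(\Omega)$.

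\step{Reduction to a linear problem.} For existence we use the Nash--Moser theorem in the following form \cite[Part~II, Thm.~3.1.1 and Part~III, Thm.~1.1.1]{Ham}. A smooth tame map between tame Fr\'echet spaces is locally invertible if its derivative is invertible at all points of a neighbourhood, and the family of inverses is continuous and tame.

Let $s_0$ be the signed distance from $\Gamma_0$ and $n_0:=\nabla s_0$. For a function $h$ on $\Gamma_0$, let $\mathcal Eh$ be $\zeta(s_0)$ times the extension of $h$ that is constant along normals. As in \cite{Han}, we describe the front by $\Gamma(t)=\Phi_h(\Gamma_0,t)$, where $\Phi_h:=\mathrm{id}+(\mathcal Eh)n_0$. Let $(w^a,h^a)$ be a configuration with flat residuals that attains the data. We shrink $T$ so that, for all $h$ close to $h^a$ in $C^1$, the maps $\Phi_h(\cdot,t)$ are diffeomorphisms of $\overline\Omega$ and $|\partial_t\Phi_h|<1$.

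Condition \eqref{RH} reads $[\partial_{n_0}(w_*\circ\Phi_h)]=j(h)$, where $j(h):=-2JV\,n\cdot n_0$ is a first order expression in $h$. The configurations that agree with $(w^a,h^a)$ to infinite order at $t=0$ are thus given by
\[
h=h^a+h',\qquad w_*\circ\Phi_h=w^a\circ\Phi_{h^a}+\tfrac12|s_0|\,\mathcal E\bigl(j(h)-j(h^a)\bigr)+w' .
\]
Here $(w',h')$ ranges in a fixed linear space $\mathcal F$: both functions are flat, $h'$ is smooth, and $w'$ is smooth up to the boundary on each side of $\Gamma_0$, of class $C^1$ across $\Gamma_0$, and satisfies the Neumann condition. The pair $(R_1,R_2)\circ\Phi_h$ lies in the space $\mathcal G$ of flat, piecewise smooth pairs. By extension across the boundaries and lifting of traces, $\mathcal F$ and $\mathcal G$ are tame direct summands of the standard tame spaces of \cite[Part~II, Sect.~1.3]{Ham}. The residual map is built from nonlinear differential operators, traces and $\mathcal E$, so it is smooth and tame.

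We linearize at an arbitrary nearby configuration. A variation $\dot h$ produces the displacement field $Y:=((\mathcal E\dot h)n_0)\circ\Phi_h^{-1}$. As unknowns we take the normal displacement $d:=Y\cdot n$ of the front and the variation $\dot w$ of $w_*$ at a fixed point $x$, which is Alinhac's good unknown \cite{Al}. This change of unknowns is tame in both directions. Up to multiples of $d$, the variations of $V$ and $K$ are $Xd$ and $-\Delta_\Gamma d$. The variation of $n$ is orthogonal to $[\nabla w_*]$. With $M:=\partial_n\dot w+V\dot w_t$, we thus have to solve
\begin{gather}
\dot w_{tt}+\kappa\dot w_t-\Delta\dot w+Y\cdot\nabla R_1=f_1\ \text{ in }Q^\pm,\qquad\partial_n\dot w=0\ \text{ on }\partial\Omega\label{L1}\\
[\dot w]=2JVd,\qquad[M]=-2J\,Xd+a_1d\quad\text{on }\Sigma\label{L2}\\
\sigma(Xd-\Delta_\Gamma d)+\{\dot w_t+\kappa\dot w\}+a_2d=f_2\quad\text{on }\Sigma\label{L3}
\end{gather}
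in the class of flat functions. Here $a_1,a_2$ are smooth coefficients and $f_1,f_2$ are flat.

\step{Variational form.} Let $(\varphi,\varrho)$ be a test pair, compactly supported in time, with $[\varphi]=2JV\varrho$. Multiply \eqref{L1} by $\varphi$ and \eqref{L3} by $2\varrho$, integrate and add. The integration by parts in $Q^\pm$ produces the interface term $[M\varphi]=[M]\{\varphi\}+2JV\varrho\{M\}$. Since $\dot w_t=J(X\dot w-VM)$ on each side, the two terms containing $\{M\}$ cancel. After an integration by parts on $\Sigma$, we obtain
\begin{equation}\label{var}
\begin{split}
&\int_{Q^+\cup Q^-}(\nabla\dot w\cdot\nabla\varphi-\dot w_t\varphi_t)+2\int_0^T\!\!\int_\Gamma\Bigl(\sigma\nabla_\Gamma d\cdot\nabla_\Gamma\varrho-J\{\varphi\}Xd-J\{\dot w\}X\varrho\Bigr)\\
&\qquad+\kappa\int_{Q^+\cup Q^-}\dot w_t\varphi+2\sigma\int_0^T\!\!\int_\Gamma\varrho\,Xd+\dots=\int_Qf_1\varphi+2\int_0^T\!\!\int_\Gamma f_2\varrho .
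\end{split}
\end{equation}
The first line is symmetric. The dots stand for terms without derivatives, each containing a factor $d$ or $\varrho$.

We pull back by $\Phi_h$ and write $\dot w\circ\Phi_h=\widetilde w+\sign(s_0)\,\mathcal E(JVd)=:L(t)U$, with $U:=(\widetilde w,d)$. The function $\widetilde w$ has no jump, so $U$ ranges in the fixed space
\[
\mathcal V:=H^1(\Omega)\times H^1(\Gamma_0)\subset\mathcal H:=L^2(\Omega)\times L^2(\Gamma_0).
\]
Call a bilinear form \emph{subordinate} if it is the sum of a form bounded on $\mathcal V\times\mathcal H$ and a form bounded on $\mathcal H\times\mathcal V$. Then \eqref{var} becomes
\begin{equation}\label{abs}
\mathsf m(U'',\Psi)+\mathsf g(U',\Psi)+\mathsf k(U,\Psi)=\langle F,\Psi\rangle\qquad\text{for all }\Psi\in\mathcal V,
\end{equation}
where the forms depend smoothly on $t$ and have the following properties.
\begin{itemize}
\item[(a)] $\mathsf m(U,\Psi)=\int_\Omega LU\,L\Psi\det D\Phi_h$. Hence $|\mathsf m'(U,U)|\le c\norm{LU}\norm U_{\mathcal H}$.
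\item[(b)] $\mathsf g$ is subordinate, and $\mathsf g(U,U)\ge c^{-1}\norm U_{\mathcal H}^2-c\norm{LU}^2$. Indeed, by symmetry the first line of \eqref{var} contributes $\mathsf m'$ and an antisymmetric form to $\mathsf g$. The second line contributes $\kappa\mathsf m$ and $2\sigma\int_\Gamma d\varrho$.
\item[(c)] $\mathsf k$ is the sum of a subordinate form and a bounded symmetric form on $\mathcal V$, and $\mathsf k(U,U)\ge c^{-1}\norm U_{\mathcal V}^2-c\norm U_{\mathcal H}^2$. Indeed, the principal integrands are $|\nabla\dot w|^2-(\partial_t\Phi_h\cdot\nabla\dot w)^2$ and $2\sigma|\nabla_\Gamma d|^2$. The products of $\{\dot w\}$ with $\nabla_\Gamma d$ are absorbed by the multiplicative trace inequality.
\end{itemize}

\step{Solution of the linear problem.} By adding and subtracting a transpose, we may assume that the nonsymmetric part of $\mathsf k$ is bounded on $\mathcal V\times\mathcal H$. We test \eqref{abs} by $U'$ and integrate $\langle F,U'\rangle$ by parts in time. For flat $U$ and $F$, properties (a)--(c) and the Gronwall lemma give
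\begin{equation}\label{lin}
\norm{U(t)}_{\mathcal V}^2+\int_0^t\norm{U'}_{\mathcal H}^2\le c\,\norm F_{H^1(0,t;\mathcal V')}^2 .
\end{equation}
The derivative $U^{(l)}$ solves an equation of the same type, with $\mathsf g+l\mathsf m'$ and $\mathsf k+l\mathsf g'+\binom l2\mathsf m''$ in place of $\mathsf g$ and $\mathsf k$. These forms still satisfy (b) and (c), and the new right-hand side involves only $F^{(l)}$ and $U,\dots,U^{(l-1)}$.

Let $N_l$ be one plus the piecewise $C^l$ norm of $(w_*\circ\Phi_h,h)$. The coefficients involve only a fixed number of derivatives of this pair. So there is a fixed integer $r$ such that, on a neighbourhood where $N_r$ is bounded, \eqref{lin} and the Gronwall lemma yield
\[
\norm{U^{(l)}}_{L^2(0,T;\mathcal V)}\le c_l\Bigl(\norm F_{H^{l+1}(0,T;\mathcal V')}+\sum_{i<l}N_{r+l-i}\norm{U^{(i)}}_{L^2(0,T;\mathcal V)}\Bigr).
\]
By induction and the interpolation inequalities, such as $N_{r+i}N_{r+j}\le cN_rN_{r+i+j}$, we deduce
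\begin{equation}\label{tame}
\norm{U^{(l)}}_{L^2(0,T;\mathcal V)}\le c_l\bigl(\norm F_{H^{l+1}(0,T;\mathcal V')}+N_{r+l}\norm F_{H^1(0,T;\mathcal V')}\bigr).
\end{equation}
These bounds hold uniformly for Faedo--Galerkin approximations of \eqref{abs}, in which we make $\mathsf m$ definite by adding a vanishing multiple of the scalar product of $\mathcal H$. In the limit we obtain a flat solution $U\in C^\infty([0,T];\mathcal V)$. It is unique by \eqref{lin}.

We turn to the regularity in space. In the fixed coordinates and at fixed $t$, equations \eqref{L1}--\eqref{L2} form a transmission problem for $\dot w$, which is elliptic because $|\partial_t\Phi_h|<1$. Its right-hand side in the bulk is in $L^2$, so the traces $M^\pm$ exist in $H^{-1/2}$. Then \eqref{L3} holds and gives $d\in H^{3/2}$. The transmission problem gives $\dot w\in H^2$ on each side, and \eqref{L3} gives $d\in H^2$. Alternating in this way, we see that $U$ is piecewise smooth and
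\[
\norm U_{l+2}\le c\bigl(\norm U_{l+1}+\norm{U'}_{l+1}+\norm{U''}_l+\norm{(f_1,f_2)}_l\bigr),
\]
where $\norm\cdot_l$ is the norm of $H^l(\Omega\setminus\Gamma_0)\times H^l(\Gamma_0)$.

Applied to the time derivatives of $U$, this estimate trades space derivatives for time derivatives without raising the total order. Higher derivatives of the coefficients enter only through the Leibniz rule, and they are handled by the same interpolation as in \eqref{tame}; compare \cite[Part~II, Sect.~3.3]{Ham}. After enlarging $r$, we obtain
\[
\norm U_{H^l}\le c_l\bigl(\norm{(f_1,f_2)}_{H^{l+r}}+N_{l+r}\norm{(f_1,f_2)}_{H^r}\bigr)
\]
in the piecewise space-time Sobolev norms. Thus the family of inverses is tame. Its continuity follows by applying this bound to the difference of two solutions.

\step{Conclusion.} By the Nash--Moser theorem, the range of the residual map contains a neighbourhood in $\mathcal G$ of the residual of $(w^a,h^a)$. This residual is flat, so it is a limit in $\mathcal G$ of pairs that vanish for $t$ close to $0$. Hence some configuration with the given initial data has zero residuals on an interval $[0,T']$. The proof of Theorem~\ref{T1} is complete. \qed

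\end{document}
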